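\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sNis}{\mathrm{sNis}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
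\numberwithin{equation}{section}

\begin{document}

\title{Connectivity before purity for logarithmic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the connectivity theorem of Binda and Merici for $(\P^1,\infty)$-local complexes over a perfect field. The argument has two parts: a truncation defined by Krull dimension preserves local complexes, and the same dimension bound allows one to remove the components of the log structure one at a time. The logarithmic purity theorem, which was the main step of the original proof, is recovered as a consequence.
\end{abstract}
\maketitle

\section{Introduction}

Over a field, the $\A^1$-localization of a connective sheaf of spectra is again connective. This is Morel's connectivity theorem \cite[Thm.~6.1.8]{Mor}, and it explains why the standard $t$-structure on sheaves restricts to motives. Ayoub \cite{Ayo} proved the analogous statement for $\P^1$. In the theory of logarithmic motives of Binda, Park and {\O}stv{\ae}r \cite{BPO}, the interval is the log scheme $\bcube=(\P^1,\infty)$. The site is the category $\lSm(k)$ of log smooth log schemes, with either the strict Nisnevich topology $\sNis$ or the finer dividing Nisnevich topology $\dNis$. The connectivity theorem in this setting is due to Binda and Merici \cite[Thm.~3.2]{BM}.

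The purpose of this note is to give a simpler proof of their result. Write $\SmlSm(k)\subset\lSm(k)$ for the objects whose underlying scheme is smooth.

\begin{thm}[see Theorem \ref{thm:conn}]\label{thm:conn-intro}
Let $k$ be a perfect field and $\tau\in\{\sNis,\dNis\}$. Let $C$ be a complex of presheaves of $\Lambda$-modules on $\lSm(k)$ with $a_\tau H_iC=0$ for $i\le n$, and let $C\to L$ be a $(\tau,\bcube)$-fibrant replacement. Then, for $i\le n$, the sheaf $a_\tau H_iL$ vanishes on $\SmlSm(k)$. If $\tau=\dNis$, it vanishes on all of $\lSm(k)$.
\end{thm}

For $\dNis$, the topology that defines log motives, this is the full statement of \cite{BM}. For $\sNis$, the statement in \cite{BM} does not mention $\SmlSm(k)$, but the proof tests the homology sheaves only on that subcategory, so Theorem \ref{thm:conn-intro} is what it establishes. The vanishing of the $\sNis$-stalks at singular points is proved neither there nor here. Remark \ref{rmk:sing} shows that the reduction to generic points fails at such points.

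Binda and Merici first show that $L$ is $n$-connected on function fields, using a description of the localization functor as an infinite iteration. They then conclude by the following purity theorem \cite[Thm.~4.4]{BM}.

\begin{thm}[see Theorem \ref{thm:purity}]\label{thm:purity-intro}
Let $C$ be $(\sNis,\bcube)$-fibrant. Let $X$ be a henselian local log scheme which is a cofiltered limit of objects of $\SmlSm(k)$ along strict \'etale maps, and let $\eta$ be its generic point. Then $H_iC(X)\to H_iC(\eta)$ is injective for all $i$.
\end{thm}

Their proof of purity uses Gabber's presentation theorem over both infinite and finite fields, a separate treatment of log curves, motivic Thom spaces, and a double induction. We need none of these, and no formula for the localization functor. Two observations replace them. Call $C$ \emph{preconnective} if $C(Y)$ has no homology below degree $-\dim Y$, for all $Y$.

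\begin{enumerate}
\item Preconnective complexes define a $t$-structure, and its truncations preserve $\bcube$-local objects, simply because $\bcube$ has dimension one (Proposition \ref{prop:trunc}).
\item Adding a component to the log structure changes a stalk of $C$ by a stalk of $C'=\Cone(C(-\times\P^1)\to C(-\times\bcube))$. If $C$ is local and preconnective, so is $C'$: the shift in the cone makes up for the dimension of $\P^1$ (Proposition \ref{prop:stalks}).
\end{enumerate}
This reduces Theorem \ref{thm:conn-intro} to a statement about henselian local schemes with trivial log structure, for which Noether normalization of one polynomial is enough. Theorem \ref{thm:purity-intro} plays no role in the proof, and we deduce it afterwards.

Several ingredients come from earlier work. Preconnectivity and Lemma \ref{lem:dim} are due to Ayoub \cite[\S4]{Ayo} and were carried over to log schemes in \cite[\S3]{BM}; see also \cite[Thm.~3.30]{CM}. Bouis and Kundu \cite{BK} combine this notion with the singular construction to prove $\A^1$-connectivity, and related $t$-structures defined by dimension appear in \cite{BD} and \cite[Rem.~3.14]{BK}. Lemma \ref{lem:triv} is a henselian form of \cite[Lemma~4.1(i)]{BM}. Its proof is the classical projective line argument of \cite{CTHK}, and the fact that henselian rings allow one to avoid the presentation theorem was used by Druzhinin \cite{Dru}. The triangle of Lemma \ref{lem:res} occurs within the proof of \cite[Thm.~4.4]{BM}. We include proofs of all of these. What we believe to be new are observations (1) and (2), and the deduction of purity from them.

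\subsection*{Notations and conventions on log schemes}
Throughout, $k$ is a perfect field and $\Lambda$ is a commutative ring. Log schemes are fine and saturated, and schemes carry the trivial log structure. The dimension of a log scheme $X$ is the Krull dimension of the underlying scheme $\underline X$. For $X\in\lSm(k)$, the log structure is trivial on a dense open subset $X^\circ$. If $X\in\SmlSm(k)$, it is given by a strict normal crossing divisor $\partial X$.

A \emph{complex} is an unbounded, homologically graded complex of presheaves of $\Lambda$-modules on $\lSm(k)$. It is \emph{locally $n$-connected} for $\tau$ if its homology sheaves $a_\tau H_i$ vanish for $i\le n$.

We call a noetherian log scheme $Y$ \emph{essentially log smooth} if it is a cofiltered limit of objects $Y_\alpha\in\lSm(k)$ along affine strict \'etale maps. We then set $F(Y)=\varinjlim F(Y_\alpha)$ for every presheaf $F$. By finite presentation, this is independent of the system and functorial in $Y$. Such log schemes are stable under passing to open subsets, to henselizations $Y^h_y$, and to products with objects of $\lSm(k)$.

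For a finitely generated field extension $\kappa/k$, let $\kappa\{t_1,\dots,t_d\}$ be the henselization of $\kappa[t_1,\dots,t_d]$ at the origin. Leaving $\kappa$ implicit, put
\[
X_{d,r}=\bigl(\Spec\kappa\{t_1,\dots,t_d\},\ \{t_1\cdots t_r=0\}\bigr),\qquad 0\le r\le d.
\]
Every henselization $X^h_x$ with $X\in\SmlSm(k)$ has this form, with $\kappa=k(x)$. Indeed, choose regular parameters $t$ at $x$ adapted to $\partial X$, and lift a separating transcendence basis $u$ of $\kappa/k$. Then $\mathcal O_{X,x}$ is essentially \'etale over $k(u)[t]$, and Hensel's lemma lifts $\kappa$ to $\mathcal O^h_{X,x}$.

\section{Preliminaries on logarithmic sheaves}

\subsection{Local complexes}
Let $\tau\in\{\sNis,\dNis\}$. A complex $C$ is $\tau$-fibrant if $C(X)\simeq R\Gamma_\tau(X,C)$ for all $X\in\lSm(k)$. It is $(\tau,\bcube)$-fibrant if, in addition, the maps $C(X)\to C(X\times\bcube)$ are quasi-isomorphisms. A $\dNis$-fibrant complex is also $\sNis$-fibrant.

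Let $\D_\tau$ be the derived $\infty$-category of $\tau$-sheaves. We always evaluate an object of $\D_\tau$ through a $\tau$-fibrant representative, and we call the object \emph{local} if this representative is $(\tau,\bcube)$-fibrant. A $(\tau,\bcube)$-fibrant replacement $C\to L$ induces an isomorphism $\Hom_{\D_\tau}(L,B)\cong\Hom_{\D_\tau}(C,B)$ for every local $B$.

We use the standard properties of Nisnevich cohomology of noetherian schemes. It vanishes above the Krull dimension \cite[\S3, Prop.~1.8]{MV}, it commutes with filtered colimits of sheaves, and it is continuous for cofiltered limits of schemes along affine maps. The small strict Nisnevich site of $X$ is the Nisnevich site of $\underline X$.

Log modifications $X'\to X$ are proper $\dNis$-covers which restrict to isomorphisms $X'^\circ\to X^\circ$. We need two facts about them. First, each $X\in\lSm(k)$ has one with $X'\in\SmlSm(k)$, by toric resolution \cite[Prop.~A.10.2]{BPO}. Second, by \cite[Thm.~5.1.2]{BPO}, every presheaf $F$ satisfies
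\begin{equation}\label{eq:div}
H^p_{\dNis}(X,a_{\dNis}F)=\varinjlim_{X'\to X}H^p_{\sNis}(X',a_{\sNis}F),
\end{equation}
where $X'$ runs through the log modifications of $X$.

\subsection{The dimension bound}

\begin{defn}
A complex $K$ is \emph{preconnective} if $H_iK(Y)=0$ for every essentially log smooth $Y$ and every $i<-\dim Y$.
\end{defn}

\begin{lemma}\label{lem:dim}
If $K$ is preconnective, so is its $\tau$-fibrant replacement $K_\tau$. Moreover, for every essentially log smooth $Y$, the functor $C\mapsto C(Y)$ from $\D_\tau$ to $\D(\Lambda)$ preserves colimits.
\end{lemma}

\begin{proof}
Let $Y=\varprojlim Y_\alpha$ have dimension $d$. Let $F$ be a presheaf vanishing on all essentially log smooth schemes of dimension $<q$. We claim that
\begin{equation}\label{eq:van}
\varinjlim_\alpha H^p_\tau(Y_\alpha,a_\tau F)=0\qquad\text{for }p>d-q.
\end{equation}

For $\tau=\sNis$, this group is $H^p_{\Nis}(Y,G)$, where $G$ is the sheaf induced by $F$. Let $s$ be a section of $G$ over an affine \'etale $Y$-scheme $V$. Let $Z\subset V$ be the smallest closed subset outside which $s$ vanishes, and let $z$ be a generic point of $Z$. An \'etale neighborhood of $z$ with trivial residue extension has a section over an open neighborhood $Z_0$ of $z$ in $Z$. Together with $V-Z$, it therefore gives a Nisnevich cover of the open set $(V-Z)\cup Z_0$. By minimality of $Z$, the section $s$ is nonzero on $V^h_z$, so $z$ has codimension at least $q$.

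It follows that a subsheaf of $G$ generated by finitely many sections is the direct image of a sheaf on a closed subset of dimension at most $d-q$. Since $G$ is the filtered union of these subsheaves, \eqref{eq:van} holds.

For $\tau=\dNis$, by \eqref{eq:div} a class is represented by an $\sNis$-class on a log modification $X'\to Y_\alpha$. The essentially log smooth scheme $X'\times_{Y_\alpha}Y$ is birational and of finite type over $Y$, so it has dimension at most $d$. By the previous case, the class dies on some $X'\times_{Y_\alpha}Y_\beta$. This is a log modification of $Y_\beta$, so \eqref{eq:van} holds again.

Taking $q=0$ shows that each $X\in\lSm(k)$ has $\tau$-cohomological dimension at most $\dim X$. For any complex $K$ we thus have a convergent spectral sequence
\[
\varinjlim_\alpha H^p_\tau(Y_\alpha,a_\tau H_{-q}K)\ \Longrightarrow\ H_{-p-q}K_\tau(Y).
\]
If $K$ is preconnective, \eqref{eq:van} kills the terms with $p+q>d$, which proves the first assertion. In general the left side commutes with direct sums in $K$, using \eqref{eq:div} if $\tau=\dNis$. This proves the second.
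\end{proof}

\subsection{Excision}
For $Z\subset Y$ closed, let $C_Z(Y)$ be the homotopy fiber of $C(Y)\to C(Y-Z)$.

\begin{lemma}\label{lem:exc}
Let $C$ be $\sNis$-fibrant and $Y$ essentially log smooth. Let $Z\subset Y$ be a closed subscheme which is henselian local, with closed point $y$. Then $Z\times_YY^h_y=Z$, and $C_Z(Y)\to C_Z(Y^h_y)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The equality holds because henselization commutes with quotients. So for each affine Nisnevich neighborhood $V$ of $y$, the \'etale map $Z\times_YV\to Z$ has a section through the marked point, and its image is open and closed. Removing the rest of $Z\times_YV$ from $V$, we see that the neighborhoods with $Z\times_YV=Z$ are cofinal. Each of these forms a distinguished square with $Y-Z$, and this square descends to some $Y_\alpha$. Hence $C_Z(Y)\simeq C_Z(V)$, and we pass to the colimit over $V$.
\end{proof}

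\section{The connectivity theorem}

In this section we prove the following result.

\begin{thm}\label{thm:conn}
Let $\tau\in\{\sNis,\dNis\}$, let $C$ be locally $n$-connected for $\tau$, and let $C\to L$ be a $(\tau,\bcube)$-fibrant replacement. Then $H_iL(X^h_x)=0$ for all $i\le n$, $X\in\SmlSm(k)$ and $x\in X$. If $\tau=\dNis$, then $L$ is locally $n$-connected on $\lSm(k)$.
\end{thm}

The proof, given at the end of the section, combines Propositions \ref{prop:trunc} and \ref{prop:stalks}.

\subsection{Truncation by dimension}
Let $\sP\subset\D_\tau$ be the full subcategory of objects whose $\tau$-fibrant representatives are preconnective. By Lemma \ref{lem:dim}, every preconnective complex defines an object of $\sP$. By the same lemma, $\sP$ is the inverse image of $\prod_Y\D(\Lambda)_{\ge-\dim Y}$ under a colimit-preserving functor, where $Y$ runs through a set of isomorphism classes. So $\sP$ is presentable \cite[Prop.~5.5.3.13]{HTT} and closed under colimits and extensions.

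In a presentable stable $\infty$-category, any such subcategory is the connective part of a $t$-structure \cite[Prop.~1.4.4.11]{HA}. Thus each $C\in\D_\tau$ fits in an exact triangle
\begin{equation}\label{eq:trunc}
A\to C\to B,\qquad A\in\sP,\qquad \Hom(P,B)=0\ \text{ for all }P\in\sP.
\end{equation}

\begin{prop}\label{prop:trunc}
If $C$ is local, then so are $A$ and $B$.
\end{prop}

\begin{proof}
Write $\Lambda(\bcube)=\Lambda\oplus I$, where $I$ is the kernel of the augmentation. An object $M$ is local exactly when $\uHom(I,M)=0$. It suffices to show that $E=\uHom(I,A)$ is zero.

The complex $E(Y)$ is a direct summand of $A(Y\times\bcube)$, and $\dim(Y\times\bcube)=\dim Y+1$. Hence $E[1]$ is preconnective. The modules $I(Y)$ are free, so the presheaf tensor product $I\otimes E[1]$ is preconnective too, and it defines an object of $\sP$. Consider the exact sequence
\[
\Hom(I\otimes E[1],B)\to\Hom(I\otimes E,A)\to\Hom(I\otimes E,C).
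\]
The left term vanishes by \eqref{eq:trunc}. The right term is $\Hom(E,\uHom(I,C))=0$. The middle term is $\Hom(E,E)$, so $E=0$.
\end{proof}

\subsection{Stalks of local complexes}
We begin with trivial log structures.

\begin{lemma}\label{lem:triv}
Let $C$ be $(\sNis,\bcube)$-fibrant, and let $\eta$ be the generic point of $X=X_{d,0}$. Then $H_iC(X)\to H_iC(\eta)$ is injective for all $i$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. A class $a$ in the kernel vanishes outside $V(f)$ for some nonzero function $f$ on $X$. Since $f$ is algebraic over $\kappa[t_1,\dots,t_d]$, it divides a nonzero polynomial $h$, which we may take to vanish at the origin. After a substitution $t_j\mapsto t_j+t_d^{N_j}$ for $j<d$ and a rescaling, $h$ is monic in $t_d$.

Put $S=X_{d-1,0}$ and use $t_d$ as the affine coordinate on $\bcube$. Then $X$ is the henselization of $S\times\bcube$ at the origin $y$ of the closed fiber. The zero scheme of $h$ in $\A^1_S$ is finite over $S$, so it is a disjoint union of henselian local schemes. Let $Z$ be the one containing $y$. It is closed in $S\times\bcube$, and its preimage in $X$ is $V(h)$. It misses the section $t_d=1$, because its only closed point does.

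Restriction to this section is a quasi-isomorphism $C(S\times\bcube)\to C(S)$, and it factors through $C((S\times\bcube)-Z)$. Therefore $H_iC_Z(S\times\bcube)\to H_iC(S\times\bcube)$ is zero. By Lemma \ref{lem:exc}, the map $H_iC_Z(X)\to H_iC(X)$ is zero as well. Its image contains $a$.
\end{proof}

For a complex $C$, the canonical map $\bcube\to\P^1$ defines a new complex
\[
C'(Y)=\Cone\bigl(C(Y\times\P^1)\to C(Y\times\bcube)\bigr).
\]

\begin{lemma}\label{lem:res}
If $C$ is $\sNis$-fibrant and $r\ge1$, there is an exact triangle
\[
C(X_{d,r-1})\to C(X_{d,r})\to C'(X_{d-1,r-1}).
\]
\end{lemma}

\begin{proof}
Let $S=X_{d-1,r-1}$, with the variables other than $t_r$, and use $t_r$ as the coordinate at $\infty\in\P^1$. Then $X_{d,r}\to X_{d,r-1}$ is the henselization of $S\times\bcube\to S\times\P^1$ at the closed point of $Z=S\times\{\infty\}$. Both maps are isomorphisms outside $Z$. The cones of the maps they induce on $C$ can therefore be computed with $C_Z$ in place of $C$, and then they agree by Lemma \ref{lem:exc}.
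\end{proof}

\begin{prop}\label{prop:stalks}
If $C$ is $(\sNis,\bcube)$-fibrant and preconnective, then $H_iC(X_{d,r})=0$ for all $i<0$.
\end{prop}

\begin{proof}
We use induction on $r$, for all $C$ and $d$ at once. For $r=0$, apply Lemma \ref{lem:triv} and note that $\dim\eta=0$.

Let $r\ge1$. The complex $C'$ is $(\sNis,\bcube)$-fibrant, being the cone of a map between two such complexes. Since $C(Y\times\bcube)\simeq C(Y)$, there is an exact sequence
\[
H_iC(Y)\to H_iC'(Y)\to H_{i-1}C(Y\times\P^1).
\]
Both outer terms vanish for $i<-\dim Y$, so $C'$ is preconnective. The induction hypothesis now applies to both outer terms of the triangle in Lemma \ref{lem:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
After a shift we may take $n=-1$. Then $C$ is isomorphic in $\D_\tau$ to its presheaf truncation in degrees $\ge0$, so $C\in\sP$. Let $A\to L\to B$ be the triangle \eqref{eq:trunc} for $L$. By Proposition \ref{prop:trunc} the object $B$ is local, so
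\[
\Hom(L,B)=\Hom(C,B)=0.
\]
Hence $L$ is a direct summand of $A$, and in particular it is preconnective. Proposition \ref{prop:stalks} gives the first assertion. The second follows because every object of $\lSm(k)$ has a $\dNis$-cover by an object of $\SmlSm(k)$.
\end{proof}

\begin{remark}\label{rmk:sing}
For $\tau=\sNis$, generic points do not control the stalks of local complexes at singular points. Let $T_X$ be the kernel of the map $\Omega^1_{\underline X/k}\to\Omega^1_{X/k}$ from ordinary to logarithmic differentials. These coherent sheaves form an $\sNis$-sheaf $T$ on $\lSm(k)$, which vanishes on $\SmlSm(k)$. It is local, since $T_{X\times\bcube}$ is the pullback of $T_X$.

However, $T\ne0$. Take $X=\Spec k[s^3,s^2t,st^2,t^3]$ with its toric log structure. In the multidegree of $s^3t^3$, the ordinary differentials have four generators and one relation, so they have dimension $3$. The logarithmic differentials have dimension $2$.

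Thus $T[-1]$ is local, preconnective and zero on function fields, but it is not locally $(-1)$-connected on $\lSm(k)$. This does not contradict the $\sNis$-connectivity statement at singular points, which we leave open. It shows that neither the argument of \cite{BM} nor ours applies there.
\end{remark}

\section{Applications to purity and to the homotopy $t$-structure}

For $Y\in\lSm(k)$ and $i\ge0$, the object $\Lambda(Y)[i]$ lies in $\sP$. The third term of \eqref{eq:trunc} therefore satisfies
\begin{equation}\label{eq:B}
H_iB(Y)=0\qquad\text{for }i\ge0.
\end{equation}

\begin{thm}\label{thm:purity}
Let $C$ be $(\sNis,\bcube)$-fibrant and $X\in\SmlSm(k)$. If $a\in H_iC(X)$ vanishes on a dense open subset, then it vanishes on $X^h_x$ for every $x\in X$. Consequently, Theorem \ref{thm:purity-intro} holds.
\end{thm}

\begin{proof}
Shift so that $i=-1$, and form the triangle \eqref{eq:trunc} in $\D_{\sNis}$. Let $b\in H_{-1}B(X)$ be the image of $a$, and let $N\subset H_{-1}B$ be the subpresheaf generated by $b$.

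An essentially log smooth scheme of dimension zero is a finite disjoint union of spectra of fields, with trivial log structure. A map from such a spectrum to $X$ lands in a point $x$ of $X^\circ$ and factors through $X^h_x$, where $a$ vanishes by Lemma \ref{lem:triv}. So $N$ vanishes in dimension zero, which says that $N[-1]$ is preconnective.

By \eqref{eq:B}, the inclusion $N\subset H_{-1}B$ is induced by a map $N[-1]\to B$ in the derived category of presheaves. This map is zero in $\D_{\sNis}$ by \eqref{eq:trunc}. As $B$ is fibrant, it is already zero in the derived category of presheaves. Thus $b=0$, and $a$ lifts to $H_{-1}A(X)$. But $A$ is local by Proposition \ref{prop:trunc}, so $H_{-1}A(X^h_x)=0$ for every $x\in X$ by Proposition \ref{prop:stalks}.

Finally, let $X=\varprojlim X_\alpha$ be as in Theorem \ref{thm:purity-intro}. A class vanishing at $\eta$ comes from a class on some connected $X_\alpha$ which vanishes on a dense open subset. The map $X\to X_\alpha$ factors through a henselization of $X_\alpha$, so the first assertion applies.
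\end{proof}

We also recover the homotopy $t$-structure of \cite[\S5]{BM}, together with a description of its truncations in terms of dimension.

\begin{cor}
If $C\in\D_{\dNis}$ is local, then \eqref{eq:trunc} is its truncation triangle for the standard $t$-structure. In particular, the standard $t$-structure restricts to the category $\mathbf{logDA}^{\mathrm{eff}}(k,\Lambda)$ of local objects.
\end{cor}

\begin{proof}
Both $A$ and $B$ are local by Proposition \ref{prop:trunc}. The $\dNis$-homology sheaves of $A$ lie in degrees $\ge0$ by Proposition \ref{prop:stalks} and toric resolution. Those of $B$ lie in degrees $<0$ by \eqref{eq:B}.
\end{proof}

\end{document}
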